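\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of well-posedness for the kinetic derivative NLS]{A short proof of local and global well-posedness for the kinetic derivative NLS on $\mathbb{R}$}
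\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 35Q55, 35A01, 35B30, 35B45.}
\thanks{{\it Keywords and phrases.} Kinetic derivative NLS, Well-posedness, Linearized equation, Gauge transformation.}

\begin{abstract}
We give a short, self-contained proof of the well-posedness theorems of Kishimoto and Lee for the equation
\[ i\p_tu+\p_x^2u=i\alpha\p_x(|u|^2u)+i\beta\p_x(\cH(|u|^2)u) \]
on $\R$, where $\cH$ is the Hilbert transformation. The problem is locally well-posed in $H^2$ and $H^2\cap H^{1,1}$ for all real $\alpha,\beta$, and globally so when $\beta<0$. The loss of derivatives is treated only once, in an $H^1$ estimate for a linear equation, by an explicit change of unknown in physical space and a gauge weight. The weighted theory needs only the ordinary energy estimate. The same argument gives well-posedness in $H^k$ and $H^k\cap H^{k-1,1}$ for every integer $k\geq2$.
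\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem for the kinetic derivative nonlinear Schr\"odinger equation (KDNLS)
\begin{equation}\label{kdnls}
\left\{\begin{aligned}
i\p_tu+\p_x^2u&=i\alpha\p_x\big[|u|^2u\big]+i\beta\p_x\big[\cH(|u|^2)u\big],\qquad t>0,~x\in\R,\\
u(0,x)&=\phi(x).
\end{aligned}\right.
\end{equation}
Here $\alpha,\beta\in\R$, and the Hilbert transformation $\cH$ is the Fourier multiplier with symbol $-i\,\mathrm{sgn}(\xi)$.

Mj\o lhus and Wyller \cite{MW86,MW88} obtained \eqref{kdnls} in the study of Alfv\'en waves, where the non-local term accounts for resonant particles. With $D_x:=\cH\p_x=|\p_x|$, smooth solutions obey
\begin{equation}\label{mass}
\frac{d}{dt}\|u\|_{L^2}^2=\beta\big\|D_x^{\frac12}(|u|^2)\big\|_{L^2}^2 .
\end{equation}
Thus the non-local term removes mass if $\beta<0$ and supplies it if $\beta>0$.

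Let us describe the earlier work. For $\beta=0$ the equation is integrable, and Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an \cite{HGKNV} proved global well-posedness in $L^2(\R)$. For $\beta<0$, the dissipation allows the classical energy method in $H^s$, $s>3/2$; see Kishimoto and Tsutsumi \cite[Appendix]{KT-gauge}. On the torus, these authors proved global well-posedness in $H^s$, $s>1/4$, for $\beta<0$ \cite{KT-gauge}, and ill-posedness for $\beta>0$ \cite{KT-torus}. On the line, Kishimoto and Lee \cite{KL} proved large-data local well-posedness for both signs of $\beta$, and global well-posedness for $\beta<0$. They applied this to modified scattering in \cite{KL-scat}.

Our purpose is to give a simpler proof of the two theorems of \cite{KL}. Let $\|f\|_{H^{s,1}}:=\|\bra{x}\bra{\p_x}^sf\|_{L^2}$ and
\[ B_r:=\{\phi\in H^2(\R):\|\phi\|_{H^2}\leq r\}. \]

\begin{thm}[Local well-posedness]\label{thm:lwp}
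Let $\alpha,\beta\in\R$. For every $r>0$ there is $T=T(r)>0$ with the following properties.

(i) For each $\phi\in B_r$, the problem \eqref{kdnls} has exactly one solution $u=\cS\phi$ in $C([0,T],H^2)$.

(ii) Let $k\geq2$ be an integer, and let $X^k$ denote $H^k$ or $H^k\cap H^{k-1,1}$. Then $\cS$ maps $B_r\cap X^k$, with the topology of $X^k$, continuously into $C([0,T],X^k)$.
\end{thm}

Taking $r=\|\phi\|_{H^2}+1$, we recover all of \cite[Theorem~1.1]{KL}. For $k\geq3$ that theorem asserts only $u\in L^\infty([0,T],X^k)\cap C([0,T],X^{k-1})$. The continuity in $X^k$ is anticipated there but not proved.

The proof in \cite{KL} combines a gauge transformation with a normal form argument, namely an integration by parts in time in a quadrilinear Fourier integral. This is carried out for seven quantities: four norms of a solution and three norms of a difference. We simplify it in three ways.
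\begin{enumerate}
\item We prove a single estimate, for a linear equation, and we prove it in $H^1$. At this level the normal form is the substitution
\[ v=w_x-\tfrac i2\,u\,(\alpha+\beta\cH)(u\ol w), \]
which is checked by the Leibniz rule. Derivatives of a solution and differences of solutions all satisfy the same linear equation.
\item For the weighted spaces we commute with truncations of $x$, where \cite{KL} uses $x+2it\p_x$. Multiplication by a function commutes with the potential $(\alpha+\beta\cH)(|u|^2)$. Hence no derivative is lost, and neither the gauge nor the normal form is needed.
\item We never estimate a difference in $H^2$ by the energy method. Continuous dependence follows by interpolation from the $H^1$ difference bound and the $H^k$ bounds.
\end{enumerate}

Several ingredients are borrowed. The gauge weight is that of \cite{KL}. It descends from \cite{KT-gauge}, from Tao's gauge for the Benjamin--Ono equation \cite{Tao}, and from the work of Hayashi and Ozawa \cite{HO94} and Chihara \cite{C94} on local nonlinearities; see also Kondo and Okamoto \cite{KO}. The substitution in (1) is a non-local relative of the Hayashi--Ozawa change of unknown for the derivative NLS \cite{HO92}, and of the diagonalization used by Chihara \cite{C96}. Reducing all estimates to one linear equation is Kato's approach to quasilinear problems \cite{Kato}. The argument in (3) is nonlinear interpolation \cite{Tartar}, in the form developed by Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}. We prove everything that we use from these sources.

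The second theorem contains \cite[Theorem~1.2]{KL}.

\begin{thm}[Global well-posedness]\label{thm:gwp}
Let $\alpha\in\R$ and $\beta<0$. Then the conclusions of Theorem~\ref{thm:lwp} hold for all $r>0$ and all $T>0$. Moreover, $\|\cS\phi(t)\|_{H^2}\leq Ce^{Ct}$ for $\phi\in B_r$ and $t\geq0$, where $C=C(\alpha,\beta,r)$.
\end{thm}

\begin{rem}
For the global bound we follow the known route. The $H^1$ bound is due to Kishimoto and Tsutsumi \cite[Proposition~4.2]{KT-gauge}. It is quoted in \cite{KL}, and we include a proof with a variant of their modified energy. The passage to $H^2$ is the Brezis--Gallouet argument \cite{BG} used in \cite{KL}. A small change in its last step gives the rate $e^{Ct}$ in place of $e^{Ct^{4/3}}$.
\end{rem}

Section~\ref{sec:gauge} sets up the linear equation and the change of unknown, and Section~\ref{sec:lemmas} contains three elementary lemmas. All the local a priori bounds are proved in Section~\ref{sec:apriori}, and the global one in Section~\ref{sec:global}. Appendix~\ref{sec:proof} deduces the two theorems from these bounds.

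\subsection*{Notations}
\begin{itemize}
\item We write $C_TX:=C([0,T],X)$, with the supremum norm, and $C^1_TX:=C^1([0,T],X)$. A function is called \emph{smooth} if it belongs to $C_TH^k$ for all $k$, and $H^\infty:=\bigcap_kH^k$.
\item $A\les B$ means $A\leq CB$. Constants may always depend on $\alpha$, $\beta$ and the order of differentiation. The symbol $C(M)$ denotes a nondecreasing function of $M$, which may change from line to line.
\item The Fourier transform is unitary, $\bra{\xi}:=(1+\xi^2)^{1/2}$, and $\|f\|_{H^s}:=\|\bra{\xi}^s\wh f\|_{L^2}$.
\item $P_\pm$, $P_{\leq N}$ and $P_N$ are the sharp Fourier projections to $\{\pm\xi>0\}$, $\{|\xi|\leq N\}$ and $\{N<|\xi|\leq2N\}$, respectively.
\end{itemize}

\section{Regularized equation and gauge transformation}\label{sec:gauge}

Put
\[ K:=\alpha\,\mathrm{Id}+\beta\cH,\qquad \cT(f,g,h):=K(fg)\,h,\qquad V:=K(|u|^2),\qquad \cN[u]:=\cT(u,\ol u,u)=Vu. \]
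The operator $K$ is bounded on every $H^s$ and preserves real-valued functions. In particular, $V$ is real.

\subsection{Regularized and linear equations}
For $0\leq\ve\leq1$, let $L_\ve:=\p_t-(i+\ve)\p_x^2$ and consider
\begin{equation}\label{reg}
L_\ve u=\p_x\cN[u],\qquad u(0)=\phi .
\end{equation}
The case $\ve=0$ is \eqref{kdnls}. A distributional solution $u\in C_TH^2$ belongs to $C^1_TL^2$, and
\begin{equation}\label{ut}
\|u_t\|_{L^2}\les\|u\|_{H^2}+\|u\|_{H^2}^3 .
\end{equation}
We have $\p_x\cN[u]=A_uu$, where
\[ A_uw:=\cT(w_x,\ol u,u)+\cT(u,\ol w_x,u)+\cT(u,\ol u,w_x). \]
Our main estimate is for the linear equation
\begin{equation}\label{lin}
L_\ve w=A_uw+f ,
\end{equation}
in which $u$ is a given coefficient.

\subsection{Change of unknown and gauge transformation}
The first two terms of $A_uw$ obstruct the ordinary energy estimate. The second term contains $\ol w$, and we remove it by means of the identity
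\begin{equation}\label{conj}
L_\ve\ol w=\ol{L_\ve w}-2i\,\ol w_{xx},
\end{equation}
whose last term does not depend on $\ve$. The new unknowns are
\begin{equation}\label{def:v}
v:=w_x-\tfrac i2\,q,\qquad q:=\cT(u,\ol w,u),\qquad v_\pm:=P_\pm v .
\end{equation}
In the equation for $v_\pm$, the first term of $A_uw$ produces the imaginary drift $\mp i\beta|u|^2\p_x$. This is compensated by the weights
\begin{equation}\label{def:a}
a_\pm(t,x):=\exp\Big(\mp\beta\int_{-\infty}^x|u(t,y)|^2\,dy\Big),
\end{equation}
which are the squares of the gauge functions of \cite{KL}.

\section{Useful lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:T}
The trilinear map $\cT$ is bounded from $(H^s)^3$ to $H^s$ for $s\geq1$. It is bounded into $L^2$ when any one of its arguments is in $L^2$ and the other two are in $H^1$.
\end{lemma}

\begin{proof}
The first claim holds because $H^s$ is an algebra. For the second, use $H^1\subset L^\infty$ together with $\|K(fg)\|_{L^2}\les\|fg\|_{L^2}$ or $\|K(fg)\|_{L^\infty}\les\|fg\|_{H^1}$.
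\end{proof}

\begin{lemma}\label{lem:comm}
If $Q$ is $P_+$, $P_-$ or $K$, then $\|[Q,g]h_x\|_{L^2}\les\|g\|_{H^2}\|h\|_{L^2}$.
\end{lemma}

\begin{proof}
The symbol $m$ of $Q$ is constant on each half line. If $m(\xi)\neq m(\eta)$, then $\xi\eta\leq0$, and so $|\eta|\leq|\xi-\eta|$. Hence the Fourier transform of $[Q,g]h_x$ is bounded pointwise by $C|\wh{g_x}|*|\wh h|$. It remains to note that $\|\wh{g_x}\|_{L^1}\les\|g\|_{H^2}$.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $z\in C_TH^1\cap C^1_TH^{-1}$ satisfy $L_\ve z=(b+i\gamma)z_x+g$, where $b,\gamma\in C_TH^2$ are real and $g\in C_TL^2$. If $a\in C_TW^{2,\infty}\cap C^1_TL^\infty$ is positive and $a_x=\gamma a$, then
\[ \frac{d}{dt}\int a|z|^2\,dx\leq\int\big(a_t+\ve a_{xx}-(ab)_x\big)|z|^2\,dx+2\re\int a\ol zg\,dx . \]
\end{lemma}

\begin{proof}
By the regularity assumptions, the derivative exists and equals $\int a_t|z|^2\,dx+2\re\bra{z_t,az}_{H^{-1},H^1}$. Inserting the equation and integrating by parts, we obtain the right-hand side of the claim plus
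\[ 2\int(a_x-\gamma a)\im(\ol zz_x)\,dx-2\ve\int a|z_x|^2\,dx\leq0. \qedhere\]
\end{proof}

\section{A priori bounds}\label{sec:apriori}

No constant in this section depends on $\ve\in[0,1]$.

\subsection{A priori bound for the linear equation}

\begin{prop}[Linear $H^1$ bound]\label{prop:lin}
Let $u,w\in C_TH^2\cap C^1_TL^2$ and $f\in C_TH^1$ satisfy \eqref{lin}. Suppose that
\[ \|u\|_{C_TH^1}\leq R,\qquad \|u\|_{C_TH^2}+\|u_t\|_{C_TL^2}\leq M . \]
Then, for $0\leq t\leq T$,
\begin{equation}\label{est:lin}
\|w(t)\|_{H^1}^2\leq C(R)\|w(0)\|_{H^1}^2+C(M)\int_0^t\big(\|w\|_{H^1}^2+\|f\|_{H^1}^2\big)\,ds .
\end{equation}
\end{prop}

\begin{proof}
We may assume $R\leq M$. For $F,G\in C_TL^2$, write $F\simeq G$ if at each time
\[ \|F-G\|_{L^2}\leq C(M)\big(\|w\|_{H^1}+\|f\|_{H^1}\big). \]
By Lemma~\ref{lem:T}, we have $q\in C_TH^2\cap C^1_TL^2$, and so $v\in C_TH^1\cap C^1_TH^{-1}$. The same lemma gives $L_\ve w\simeq0$, $q_x\simeq0$, $v\simeq 0$ and
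\begin{equation}\label{Lwx}
L_\ve w_x\simeq\cT(w_{xx},\ol u,u)+\cT(u,\ol w_{xx},u)+\cT(u,\ol u,w_{xx}).
\end{equation}

Expand $L_\ve q$ by the Leibniz rule. Apart from $\cT(u,L_\ve\ol w,u)$, each term has at most one argument among $u_t,u_{xx},\ol w_x\in L^2$, and its other arguments are among $u,u_x,\ol w\in H^1$. Therefore Lemma~\ref{lem:T} and \eqref{conj} give
\[ L_\ve q\simeq\cT(u,L_\ve\ol w,u)\simeq-2i\,\cT(u,\ol w_{xx},u). \]
Thus $-\frac i2L_\ve q$ cancels the middle term of \eqref{Lwx}. Since $w_{xx}\simeq v_x$, we are left with
\[ L_\ve v\simeq uK(\ol uv_x)+Vv_x\simeq|u|^2Kv_x+Vv_x , \]
where the last step is Lemma~\ref{lem:comm}. Now apply $P_\pm$. Using Lemma~\ref{lem:comm} again and $KP_\pm=(\alpha\mp i\beta)P_\pm$, we get
\begin{equation}\label{Lv}
L_\ve v_\pm\simeq\big(b\mp i\beta|u|^2\big)\p_xv_\pm,\qquad b:=V+\alpha|u|^2 .
\end{equation}

The weights \eqref{def:a} have the regularity required in Lemma~\ref{lem:weight}, and
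\[ \p_xa_\pm=\mp\beta|u|^2a_\pm,\qquad e^{-|\beta|R^2}\leq a_\pm\leq e^{|\beta|R^2},\qquad |\p_ta_\pm|\leq2|\beta|\,\|u\|_{L^2}\|u_t\|_{L^2}\,a_\pm . \]
Also $|\p_x^2a_\pm|+|\p_x(a_\pm b)|\leq C(M)$, because $|u|^2$ and $b$ are bounded in $H^2$. Set
\[ \cE(t):=\int\big(|w|^2+a_+|v_+|^2+a_-|v_-|^2\big)\,dx . \]
We apply Lemma~\ref{lem:weight} to \eqref{Lv}, and also to $L_\ve w\simeq0$ with weight $1$ and no drift. This gives
\[ \cE'(t)\leq C(M)\big(\|w\|_{H^1}^2+\|f\|_{H^1}^2\big). \]
Finally, $\|v-w_x\|_{L^2}\les R^2\|w\|_{L^2}$ by Lemma~\ref{lem:T}. Hence $C(R)^{-1}\|w\|_{H^1}^2\leq\cE\leq C(R)\|w\|_{H^1}^2$, and integration in time proves \eqref{est:lin}.
\end{proof}

\subsection{A priori bounds in $H^k$ and for differences}
By \eqref{ut}, any solution of \eqref{reg} in $C_TH^2$ is an admissible coefficient in Proposition~\ref{prop:lin}.

\begin{prop}[$H^k$ a priori bound]\label{prop:Hk}
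Let $u$ be a smooth solution of \eqref{reg} with $\|u\|_{C_TH^1}\leq R$ and $\|u\|_{C_TH^2}\leq M$. For every integer $k\geq2$ and $0\leq t\leq T$,
\begin{equation}\label{est:Hk}
\|u(t)\|_{H^k}^2\leq C_k(R)\|\phi\|_{H^k}^2+C_k(M)\int_0^t\|u\|_{H^k}^2\,ds .
\end{equation}
In particular, $\|u\|_{C_TH^k}\leq C_k(M,T)\|\phi\|_{H^k}$.
\end{prop}

\begin{proof}
The function $w=u$ solves \eqref{lin} with $f=0$. The function $w=\p_x^{k-1}u$ solves \eqref{lin} with $f$ a linear combination of the terms
\[ \cT(\p_x^{j_1}u,\p_x^{j_2}\ol u,\p_x^{j_3}u),\qquad j_1+j_2+j_3=k,\quad \max_lj_l\leq k-1 . \]
By Lemma~\ref{lem:T}, the $H^1$ norm of such a term is at most $C\prod_l\|u\|_{H^{j_l+1}}$. We claim that this product is at most $M^2\|u\|_{H^k}$. This is clear for $k=2$. For $k\geq3$, interpolation gives
\[ \|u\|_{H^{j_l+1}}\leq\|u\|_{H^2}^{1-\theta_l}\|u\|_{H^k}^{\theta_l},\qquad\theta_l:=\frac{\max\{j_l-1,0\}}{k-2}. \]
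At least two of the $j_l$ are nonzero, so $\theta_1+\theta_2+\theta_3\leq1$, and the claim follows. Adding the two instances of \eqref{est:lin} proves \eqref{est:Hk}. The last assertion follows by Gronwall's inequality, with $R=M$.
\end{proof}

\begin{prop}[$H^1$ a priori bound for difference]\label{prop:diff}
For $j=1,2$, let $u_j\in C_TH^2$ solve \eqref{reg} with parameter $\ve_j$ and initial data $\phi_j$, and let $\|u_j\|_{C_TH^2}\leq M$. If $\ve_1\neq\ve_2$, assume also that $u_2\in C_TH^3$. Then
\[ \|u_1-u_2\|_{C_TH^1}\leq C(M,T)\big(\|\phi_1-\phi_2\|_{H^1}+\|(\ve_1-\ve_2)u_2\|_{C_TH^3}\big). \]
In particular, \eqref{kdnls} has at most one solution in $C_TH^2$.
\end{prop}

\begin{proof}
The difference $w=u_1-u_2$ satisfies
\[ L_{\ve_1}w=A_{u_1}w+f,\qquad f=(A_{u_1}-A_{u_2})u_2+(\ve_1-\ve_2)\p_x^2u_2 . \]
Each term of $(A_{u_1}-A_{u_2})u_2$ is $\cT$ applied to $w$, one of $u_1,u_2$, and $\p_xu_2$, up to order and conjugation. By Lemma~\ref{lem:T}, it belongs to $C_TH^1$ and its $H^1$ norm is at most $CM^2\|w\|_{H^1}$. Now use \eqref{est:lin} and Gronwall's inequality.
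\end{proof}

\subsection{A priori bound in weighted spaces}
Here we regard $V$ as a known real potential. The next bound involves no control on the size of $\theta$ itself.

\begin{prop}[Weighted a priori bound]\label{prop:wt}
Let $k\geq2$ be an integer, and let $u\in C_TH^k$ solve \eqref{kdnls} with $\|u\|_{C_TH^k}\leq M$. Suppose that $\theta\in C_c^\infty(\R)$ vanishes for $|x|\leq n$, and that $|\theta^{(l)}|\leq B$ for $1\leq l\leq k+1$. Then
\[ \|\theta u\|_{C_TH^{k-1}}\leq C(M,T,B)\Big(\|\theta\phi\|_{H^{k-1}}+\sum_{j=0}^k\|\p_x^ju\|_{C_TL^2(|x|\geq n)}\Big). \]
\end{prop}

\begin{proof}
The function $w=\theta u\in C_TH^k\cap C^1_TH^{k-2}$ solves
\[ L_0w=\p_x(Vw)+f,\qquad f=-2i\theta'u_x-i\theta''u-\theta'Vu . \]
Since $\|V\|_{H^k}\les M^2$, we have $\|f\|_{H^{k-1}}\leq C(M,B)\sum_{j\leq k}\|\p_x^ju\|_{L^2(|x|\geq n)}$. For $0\leq j\leq k-1$, the function $z=\p_x^jw$ satisfies $L_0z=Vz_x+g$, where
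\[ g=\p_x^jf+\sum_{l=1}^{j+1}\binom{j+1}{l}\p_x^lV\,\p_x^{j+1-l}w . \]
We place $\p_x^lV$ in $L^\infty$ if $l<k$, and $w$ in $L^\infty$ if $l=k$. This gives $\|g\|_{L^2}\les\|f\|_{H^{k-1}}+M^2\|w\|_{H^{k-1}}$. Apply Lemma~\ref{lem:weight} with $a=1$, $b=V$ and $\gamma=0$, sum over $j$, and use Gronwall's inequality.
\end{proof}

\section{Proof of global bound in $H^2$}\label{sec:global}

\begin{prop}\label{prop:global}
Let $\beta<0$, and let $u$ be a smooth solution of \eqref{kdnls} on $[0,T]$ with $\phi\in B_r$. Then $\|u(t)\|_{H^2}\leq Ce^{Ct}$ on $[0,T]$, where $C$ depends only on $\alpha$, $\beta$ and $r$.
\end{prop}

\begin{proof}
In this proof $\|\cdot\|$ is the $L^2$ norm, and constants may depend on $r$ but not on $T$. Set
\[ \rho:=|u|^2,\qquad p:=\im(\ol uu_x),\qquad G:=2V_x\rho+V\rho_x,\qquad d_l:=\|D_x^{l+\frac12}\rho\|\quad(l=0,1,2). \]
From $u_t=iu_{xx}+(Vu)_x$ we compute
\begin{equation}\label{local}
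\rho_t=-2p_x+G,\qquad p_t=\tfrac12\rho_{xxx}-2\p_x|u_x|^2+3V_xp+Vp_x .
\end{equation}
We repeatedly use that $\int gKg_x=\beta\|D_x^{1/2}g\|^2$ for real $g$. For instance, $\frac{d}{dt}\int\rho=\int V_x\rho=\beta d_0^2$, which is \eqref{mass}. It follows that
\begin{equation}\label{L2}
\|\rho(t)\|_{L^1}+\int_0^td_0^2\,ds\leq C .
\end{equation}

\emph{The $H^1$ bound.} The equation, \eqref{local} and integration by parts give
\begin{align*}
\frac{d}{dt}\|u_x\|^2&=\beta d_1^2+3\int V_x|u_x|^2,\\
\frac{d}{dt}\int Vp&=\frac\beta2d_1^2+2\int V_x|u_x|^2-2\beta\|D_x^{\frac12}p\|^2+\int(VV_x+KG)p,\\
\frac{d}{dt}\int\rho^3&=12\int\rho\rho_xp+3\int G\rho^2 .
\end{align*}
By M.~Riesz's theorem, $\cH$ is bounded on $L^3$. Hence
\[ \Big|\int Vp\Big|\leq\|V\|_{L^3}\|u\|_{L^6}\|u_x\|\les\Big(\int\rho^3\Big)^{\frac12}\|u_x\| . \]
We can therefore fix $\Lambda=\Lambda(\alpha,\beta)>0$ so that
\[ E:=\|u_x\|^2-\frac32\int Vp+\Lambda\int\rho^3\ \geq\ \frac12\|u_x\|^2+\int\rho^3 . \]
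In $E'$ the terms $\int V_x|u_x|^2$ cancel. Dropping $3\beta\|D_x^{1/2}p\|^2\leq0$, we obtain
\[ E'\leq\frac\beta4d_1^2+C\big(\|VV_x\|+\|G\|+\|\rho\rho_x\|\big)\big(\|p\|+\|\rho^2\|\big). \]
Let $m:=\|\wh\rho\|_{L^1}$, so that $\|\rho\|_{L^\infty}+\|V\|_{L^\infty}\les m$. The first bracket is $O(m\|\rho_x\|)$, and the second is $O(m^{1/2}E^{1/2})$. Splitting the integral defining $m$ at $|\xi|=\lambda$ gives $m\les\lambda\|\rho\|_{L^1}+\lambda^{-1/2}\|\rho_x\|$. Optimizing in $\lambda$ and using \eqref{L2}, we find $m^{3/2}\les\|\rho_x\|$. Since $\|\rho_x\|^2\leq d_0d_1$,
\[ E'\leq\frac\beta4d_1^2+Cd_0d_1E^{\frac12}\leq\frac\beta8d_1^2+Cd_0^2E . \]
Gronwall's inequality, \eqref{L2} and $E(0)\leq C$ now yield
\begin{equation}\label{H1}
\|u(t)\|_{H^1}^2+\int_0^td_1^2\,ds\leq C .
\end{equation}

\emph{The $H^2$ bound.} Let $Y:=e+\|u_{xx}\|^2$. Differentiating the equation twice and using $2\re(\ol uu_{xx})=\rho_{xx}-2|u_x|^2$, we get
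\[ Y'=\beta d_2^2+5\int V_{xx}\,\p_x|u_x|^2+5\int V_x|u_{xx}|^2 . \]
By \eqref{H1} we have $\|u_x\|_{L^\infty}\les Y^{1/4}$, so the first integral is $O(\|\rho_{xx}\|Y^{3/4})$. For the second, we split frequencies at $|\xi|=1$ and $|\xi|=Y^{1/2}$ and apply the Cauchy--Schwarz inequality:
\[ \|V_x\|_{L^\infty}\les\|\xi\wh\rho\|_{L^1}\les\|\rho\|_{L^1}+d_1(\log Y)^{\frac12}+Y^{-\frac14}\|\rho_{xx}\| . \]
Since $\|\rho_{xx}\|^2\leq d_1d_2$ and $\log Y\geq1$, Young's inequality gives
\begin{align*}
Y'&\leq\beta d_2^2+C(d_1d_2)^{\frac12}Y^{\frac34}+C\big(1+d_1(\log Y)^{\frac12}\big)Y\\
&\leq C\big(1+d_1^{\frac23}+d_1(\log Y)^{\frac12}\big)Y\leq C\big(1+d_1^2\log Y\big)Y .
\end{align*}
Thus $(\log Y)'\leq C+Cd_1^2\log Y$. By \eqref{H1} and Gronwall's inequality, $\log Y(t)\leq C(1+t)$.
\end{proof}

\appendix

\section{Proof of well-posedness}\label{sec:proof}

We say that a pair $(r,T)$ is \emph{admissible} if there is $M$ such that, for every $\phi\in B_r\cap H^\infty$, the problem \eqref{kdnls} has a smooth solution on $[0,T]$ with $\|u\|_{C_TH^2}\leq M$.

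\begin{lemma}\label{lem:smooth}
For every $r>0$ there is $T(r)>0$ such that $(r,T(r))$ is admissible.
\end{lemma}

\begin{proof}
Let $\phi\in B_r\cap H^\infty$ and $0<\ve\leq1$. For $0<t\leq1$, the operator $e^{t(i+\ve)\p_x^2}\p_x$ maps $H^s$ to $H^{s+1/2}$ with norm at most $C_\ve t^{-3/4}$, which is integrable in $t$. By Lemma~\ref{lem:T} and the contraction principle, the Duhamel formula for \eqref{reg} has a solution $u^\ve$, continuous in $H^2$, which extends as long as its $H^2$ norm stays bounded. The same formula raises the regularity of $u^\ve$ by half a derivative at a time, so $u^\ve$ is smooth.

Put $R:=r+1$, and choose $M>r$ with $M^2>C_2(R)r^2+1$, where $C_2$ is as in \eqref{est:Hk}. Suppose that $\|u^\ve\|_{H^2}\leq M$ on $[0,t]$. By \eqref{ut}, for $s\leq t$,
\[ \|u^\ve(s)-\phi\|_{H^1}^2\leq\|u^\ve(s)-\phi\|_{L^2}\|u^\ve(s)-\phi\|_{H^2}\leq C(M)t . \]
Choose $T=T(r)>0$ with $C(M)T\leq1$ and $C_2(M)M^2T\leq1$. If $t\leq T$, then $\|u^\ve\|_{H^1}\leq R$ on $[0,t]$, and \eqref{est:Hk} gives
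\[ \|u^\ve(t)\|_{H^2}^2\leq C_2(R)r^2+1<M^2 . \]
By continuity, $u^\ve$ exists on $[0,T]$ and satisfies $\|u^\ve\|_{C_TH^2}\leq M$.

By Proposition~\ref{prop:Hk}, the family $u^\ve$ is bounded in every $C_TH^k$. By Proposition~\ref{prop:diff}, it is Cauchy in $C_TH^1$ as $\ve\to0$. It therefore converges in every $C_TH^k$, and the limit is the required solution.
\end{proof}

\begin{lemma}\label{lem:ext}
If $(r,T)$ is admissible, then (i) and (ii) of Theorem~\ref{thm:lwp} hold for this $r$ and $T$.
\end{lemma}

\begin{proof}
We use two elementary facts. A strongly convergent sequence of bounded operators converges uniformly on compact sets. A map on a metric space is continuous if it is a limit of continuous maps, uniformly on compact sets.

Let $\cS\phi$ denote the smooth solution for $\phi\in B_r\cap H^\infty$. Propositions~\ref{prop:Hk} and \ref{prop:diff} give, with constants depending on $M$ and $T$,
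\begin{equation}\label{two}
\|\cS\phi-\cS\psi\|_{C_TH^1}\les\|\phi-\psi\|_{H^1},\qquad\|\cS\phi\|_{C_TH^k}\les\|\phi\|_{H^k}\quad(k\geq2).
\end{equation}
For $\phi\in B_r$ we have $P_{\leq N}\phi\in B_r\cap H^\infty$. Thus $\cS\phi:=\lim_{N\to\infty}\cS P_{\leq N}\phi$ exists in $C_TH^1$, and the first bound in \eqref{two} extends to all of $B_r$. Since $\cN$ is continuous on $H^1$, the limit solves \eqref{kdnls} in the sense of distributions.

\emph{The case $X^k=H^k$.} Let $\phi\in B_r\cap H^k$, and let $N\geq1$ be dyadic. Writing $\cS\phi=(\cS\phi-\cS P_{\leq N}\phi)+\cS P_{\leq N}\phi$, we obtain from \eqref{two}
\begin{align*}
\|P_N\cS\phi\|_{C_TH^k}^2&\les N^{2k-2}\|\phi-P_{\leq N}\phi\|_{H^1}^2+N^{-2}\|P_{\leq N}\phi\|_{H^{k+1}}^2\\
&\les\int\min\Big\{\frac{N}{\bra{\xi}},\frac{\bra{\xi}}{N}\Big\}^2\bra{\xi}^{2k}|\wh\phi(\xi)|^2\,d\xi ,
\end{align*}
where we used $k\geq2$. Summation over dyadic $N\geq N_0$ gives
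\[ \sup_{0\leq t\leq T}\|(1-P_{\leq N_0})\cS\phi(t)\|_{H^k}^2\les\int\min\Big\{1,\frac{\bra{\xi}}{N_0}\Big\}^2\bra{\xi}^{2k}|\wh\phi(\xi)|^2\,d\xi . \]
The right-hand side tends to $0$ as $N_0\to\infty$, uniformly for $\phi$ in a compact subset of $H^k$. Each map $P_{\leq N_0}\cS:B_r\cap H^k\to C_TH^k$ is continuous, by the first bound in \eqref{two}. Hence $\cS$ maps $B_r\cap H^k$ continuously into $C_TH^k$. The case $k=2$, together with the uniqueness in Proposition~\ref{prop:diff}, also proves (i).

\emph{The case $X^k=H^k\cap H^{k-1,1}$.} The commutator $[x,\bra{\p_x}^{k-1}]$ is a Fourier multiplier of order $k-2$, so the norm of $X^k$ is equivalent to $\|f\|_{H^k}+\|xf\|_{H^{k-1}}$. It thus suffices to show that $\phi\mapsto x\cS\phi$ maps $B_r\cap X^k$ continuously into $C_TH^{k-1}$.

Take $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-1,1]$, and set $\theta_n(x):=x\chi(x/n)$ for $n\geq1$. Each derivative of $\theta_n$ of positive order is bounded uniformly in $n$. For $n'\geq n$, the function $\theta_{n'}-\theta_n$ vanishes on $|x|\leq n$. Let $\cC\subset B_r\cap X^k$ be compact. By the previous case, the set $\{\cS\phi(t):\phi\in\cC,\ 0\leq t\leq T\}$ is compact in $H^k$. Proposition~\ref{prop:wt} then gives, uniformly for $\phi\in\cC$ and $n'\geq n$,
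\[ \|(\theta_{n'}-\theta_n)\cS\phi\|_{C_TH^{k-1}}\les\big\|\big(\chi(\tfrac{x}{n'})-\chi(\tfrac xn)\big)x\phi\big\|_{H^{k-1}}+\sum_{j=0}^k\|\p_x^j\cS\phi\|_{C_TL^2(|x|\geq n)} . \]
By compactness, both terms tend to $0$ uniformly as $n\to\infty$. So the continuous maps $\phi\mapsto\theta_n\cS\phi\in C_TH^{k-1}$ converge uniformly on compact sets. Their limit is $\phi\mapsto x\cS\phi$, which is therefore continuous.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lwp} and \ref{thm:gwp}]
Theorem~\ref{thm:lwp} follows from Lemmas~\ref{lem:smooth} and \ref{lem:ext}.

Now let $\beta<0$. By Lemma~\ref{lem:smooth}, a smooth solution extends as long as its $H^2$ norm stays bounded. Proposition~\ref{prop:global} therefore shows that every pair $(r,T)$ is admissible, and Lemma~\ref{lem:ext} applies. The solutions obtained for different $T$ agree by uniqueness. The growth bound passes from $\cS P_{\leq N}\phi$ to $\cS\phi$ by the continuity of $\cS$ in $H^2$.
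\end{proof}

\end{document}
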